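\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\W}{\mathbb W}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ind}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\title[Maximum entropy distribution of ordered random vectors]{Maximum entropy distribution of ordered random vectors with given multivariate marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

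\begin{document}

\begin{abstract}
Butucea, Delmas, Dutfoy and Fischer determined when real random variables $X_1\le\dots\le X_d$ with prescribed laws can have finite joint entropy. We answer the same question for random vectors of $\R^k$ ordered by any closed convex cone. For marginals with finite entropy and a logarithmic moment, finite joint entropy is possible if and only if the one-dimensional condition holds for every increasing real image of the marginals. The order of the moment cannot be lowered. We bound the optimal value in terms of the one-dimensional values, with best possible coefficients. We also identify the support of the optimal distribution and characterize this distribution by its product form. For the coordinatewise order, a second criterion holds with no assumption on the marginals.
\end{abstract}

\maketitle

\section{Introduction}

Many models involve random vectors which are almost surely ordered, such as the wear of several components at successive inspections, or covariance matrices which increase in the Loewner order. Let $\preceq$ be a closed order on $\R^k$ and let $\bmu=(\mu_1,\dots,\mu_d)$ be probability measures on $\R^k$. By the theorem of Strassen \cite{Strassen}, see also Kamae, Krengel and O'Brien \cite{KKO} and Lindvall \cite{Lindvall}, there exist $X_1\preceq\dots\preceq X_d$ with these laws if and only if, for every increasing function $h:\R^k\to\R$, the images $h_*\bmu=(h_*\mu_1,\dots,h_*\mu_d)$ are stochastically ordered on the line.

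The ordered coupling of maximal entropy is well understood for $k=1$. For distribution functions $F_1\ge\dots\ge F_d$ with finite entropies, Butucea, Delmas, Dutfoy and Fischer \cite{BDDF} proved that the maximal entropy is
\begin{equation}\label{eq:BDDF}
d-1+\sum_{i=1}^dH(F_i)-\J,\qquad\text{where}\quad \J=\sum_{i=2}^d\int_\R|\log(F_{i-1}-F_i)|\,dF_i\in[0,+\infty].
\end{equation}
They also computed the maximizer and characterized it by its product form. The case $d=2$ was obtained independently by Arnold, Molchanov and Ziegel \cite{AMZ}. Couplings of product form on a half-plane go back to Kellerer \cite{Kellerer}. They arise as limits in entropic optimal transport on the line, see Di Marino and Louet \cite{DL} and Ley \cite{Ley}, who allows atoms. Nutz and Zhong \cite{NZ} meet order constrained entropy problems in higher dimension, but these are posed on one-dimensional transport rays. We know of no earlier criterion for finite entropy under a cone order on $\R^k$ with $k\ge2$.

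Our aim is to show that finiteness of the entropy, like the existence of a coupling, is decided by the increasing real images. In order to allow singular marginals we work with
\[
\I(\bmu)=\inf\big\{\KL(\pi\,|\,\mu_1\otimes\dots\otimes\mu_d);\ \pi\text{ is an ordered coupling of }\bmu\big\},
\]
where $\KL$ is the relative entropy. When the differential entropies $H(\mu_i)$ are finite, the maximal entropy of an ordered coupling is $\sum_iH(\mu_i)-\I(\bmu)$. The functional $\J$ extends to laws with atoms, see \eqref{eq:J}, and we set
\[
\J^*(\bmu)=\sum_{i=2}^d\ \sup_{h\text{ increasing}}\J(h_*\mu_{i-1},h_*\mu_i).
\]
We write $T(\mu)$ for the relative entropy of $\mu$ with respect to the product of its $k$ one-dimensional marginals. A closed preorder on $\R^k$ is called \emph{admissible} if it contains the coordinatewise order. In a suitable basis, this covers every closed convex cone with non-empty interior. The following statement is Theorem \ref{theo:main} below.

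\begin{theo*}
Let $\bmu$ be stochastically ordered for an admissible order on $\R^k$. Assume that $T_i=\min(T(\mu_{i-1}),T(\mu_i))$ is finite for $2\le i\le d$.
\begin{itemize}
\item If $\J(h_*\bmu)=+\infty$ for some increasing $h:\R^k\to\R$, then $\I(\bmu)=+\infty$.
\item Otherwise $\I(\bmu)$ is finite, and
\[
\J^*(\bmu)-(d-1)\le\I(\bmu)\le k\,\J^*(\bmu)+(k-1)\sum_{i=2}^d\big(T_i+\log(1+T_i)\big)+(d-1)k(4+\log k).
\]
The optimal coupling is unique. It is the only coupling whose density has a product form on the set $L^{\bmu}$ of ordered $d$-tuples in which no pair $(x_{i-1},x_i)$ is separated by a lower set $D$ with $\mu_{i-1}(D)=\mu_i(D)$.
\end{itemize}
\end{theo*}

The set $L^{\bmu}$ is defined precisely, up to null sets, in Section \ref{sec:form}. On the real line the assumption is void since $T_i=0$, and the lower bound is an equality, namely \eqref{eq:BDDF}. Corollary \ref{cor:cone} states the criterion in terms of differential entropy, for every closed convex cone.

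For $k\ge2$ the theorem is optimal in two respects, see Proposition \ref{prop:sharp}. First, none of the coefficients $k$, $k-1$ and $k-1$ of $\J^*$, $T_i$ and $\log(1+T_i)$ can be decreased. Second, the criterion is false without the assumption on $T_i$, even for uniform distributions on subsets of the plane. For the coordinatewise order we therefore give another criterion, Theorem \ref{theo:W}, which is valid for all marginals. It replaces $\J$ by a transport cost, and it determines $\I$ up to a logarithmic error when $T$ is bounded. Unlike \cite{BDDF}, we do not obtain closed formulas for the optimal value or density when $k\ge2$.

\begin{ex*}
Take the coordinatewise order, $\be=(1,\dots,1)$, $\eps>0$ and $\mu_i=\mathcal N(i\eps\be,\mathrm{Id})$. Let $\Phi$ be the standard normal distribution function. A lower set $D$ contains the $\eps$-neighborhood of $D-\eps\be$. The Gaussian isoperimetric inequality \cite{Borell} then gives $\mu_{i-1}(D)\ge\Phi(\Phi^{-1}(\mu_i(D))+\eps)$, with equality for coordinate half-spaces. By \eqref{eq:J}, the suprema in $\J^*$ are attained by a coordinate function, so that
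\[
\J^*(\bmu)=(d-1)j(\eps),\qquad j(\eps)=\int_0^1\big|\log\big(\Phi(\Phi^{-1}(v)+\eps)-v\big)\big|\,dv .
\]
If $X$ has independent coordinates, its mutual information with $Y$ is at least the sum of the mutual informations of the pairs $(X^j,Y^j)$. So it is optimal to couple the coordinates independently, and $\I(\bmu)=k(d-1)(j(\eps)-1)$.
\end{ex*}

The proof has three steps. A separation argument, modeled on that of Strassen, shows that a large value of $\I$ is witnessed by an increasing function $h$: a vector of law $\mu_{i-1}$ cannot be moved upwards within a level band of $h$ without retaining much information about its starting point. A geometric construction then bounds the information needed for such a move by $k$ times the entropy of the band index, plus a term depending on $T_i$. Finally, when $\I$ is infinite, we merge a sequence of such functions into a single one for which $\J$ is infinite. The case $d=2$ of \eqref{eq:BDDF} is used as an input.

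Section \ref{sec:not} sets up the definitions and reduces the problem to two marginals. Section \ref{sec:images} compares it with its increasing images, and Section \ref{sec:form} describes the optimal coupling. The main results and their optimality are in Section \ref{sec:main}. The longer arguments are deferred to Section \ref{sec:proofs}, and Section \ref{sec:overview} lists the notations.

\section{Notations and definitions}\label{sec:not}

\subsection{Orders on $\R^k$}
We write $x=(x^1,\dots,x^k)$ for a point of $\R^k$, $\le$ for the coordinatewise order and $[x,y]=\{z;\ x\le z\le y\}$. A Borel set $B$ is \emph{order-convex} if $[x,y]\subset B$ for all $x,y\in B$.

An \emph{admissible order} is a reflexive and transitive relation $\preceq$ such that $\Gamma=\{(x,y);\ x\preceq y\}$ is closed and $x\le y$ implies $x\preceq y$. Unless otherwise stated, such an order is fixed. A real Borel function $h$ is \emph{increasing} if $x\preceq y$ implies $h(x)\le h(y)$. A set $D$ is a \emph{lower set} if $\ind_{D^c}$ is increasing. Lower sets and level sets of increasing functions are order-convex.

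Let $\Pi(\bmu)$ be the set of laws of $(X_1,\dots,X_d)$ such that $X_i\sim\mu_i$ and a.s.\ $X_1\preceq\dots\preceq X_d$. It is convex and weakly compact. We say that $\bmu$ is \emph{stochastically ordered} if $\Pi(\bmu)\neq\emptyset$. For two marginals we write this as $\mu\preceq\nu$.

\subsection{Entropy}
We write $I(X;Y)$ for the mutual information. The entropy of a discrete variable $N$ is $H_0(N)$, and $H_0(N)=+\infty$ if $N$ is not discrete, so that $I(N;N)=H_0(N)$ in all cases. The differential entropy $H$ is called finite when the integral defining it converges absolutely. We use freely the chain rule, the data processing inequality, the weak lower semicontinuity of $I$, and its convexity when the law of $X$ is fixed. We also need the following standard facts.

\begin{itemize}
\item[(E1)] If $f\ge0$ and $\int f\,d\rho\le1$, then $\int\log f\,d\pi\le\KL(\pi|\rho)$ whenever the right-hand side is finite.
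\item[(E2)] For any probability measure $\rho$ we have $I(X;Y)\le\E\,\KL(\mathrm{Law}(Y|X)\,|\,\rho)$.
\item[(E3)] Any real random variable $\xi$ has a majorant $\zeta$ with values in $\{1,2,\dots\}$ such that $H_0(\zeta)\le1$. (Round $\xi$ up to the next term of a sequence of integers which grows fast enough.)
\item[(E4)] For real random variables $Z\le Z'$, the mean $\E[Z'-Z]=\int(\P(Z\le t)-\P(Z'\le t))\,dt$ depends only on the two laws. If it is at most $1$, then $H_0(\lceil Z\rceil\,|\,Z')\le2$. (The non-negative integer $\lceil Z'\rceil-\lceil Z\rceil$ has mean at most $2$, hence entropy at most $3\log3-2\log2$.)
\end{itemize}

\begin{lem}\label{lem:chain}
For stochastically ordered $\bmu$ we have $\I(\bmu)=\sum_{i=2}^d\I(\mu_{i-1},\mu_i)$. If this is finite, the minimizer is unique, and it is the Markov chain whose consecutive pairs are the minimizers for $(\mu_{i-1},\mu_i)$.
\end{lem}

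\begin{proof}
By the chain rule, $\KL(\pi|\otimes_i\mu_i)=\sum_iI(X_i;(X_1,\dots,X_{i-1}))\ge\sum_iI(X_i;X_{i-1})$, with equality for Markov chains. Ordered couplings of the consecutive pairs can always be glued into a Markov chain. Existence and uniqueness of the minimizers follow from compactness, lower semicontinuity and strict convexity.
\end{proof}

\subsection{Real marginals}
Let $\alpha,\beta$ be laws on $\R$ with distribution functions $F\ge G$, and let $G^{-1}(v)=\inf\{t;\ G(t)\ge v\}$. We define
\begin{equation}\label{eq:J}
\J(\alpha,\beta)=\int_0^1\big|\log\big(F(G^{-1}(v))-v\big)\big|\,dv .
\end{equation}
For $d$ laws, $\J$ is the sum over consecutive pairs. For continuous distribution functions this is the functional in \eqref{eq:BDDF}.

\begin{lem}\label{lem:real}
For the usual order on $\R$ and all $\alpha\preceq\beta$, we have $\I(\alpha,\beta)=\J(\alpha,\beta)-1$.
\end{lem}

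\begin{proof}
The value $\I(\alpha,\beta)$ is the infimum of $I(U;V)$ over uniform variables $U,V$ such that $F^{-1}(U)\le G^{-1}(V)$. Indeed, one inequality is data processing. For the other, start from an ordered coupling $(X,Y)$ and draw $U$ given $F^{-1}(U)=X$ and $V$ given $G^{-1}(V)=Y$ independently.

For $u,v\in(0,1)$, put $x=F^{-1}(u)$, $y=G^{-1}(v)$, $\tilde x(u)=u+G(x-)$ and $\tilde y(v)=v+F(y)$. If $x\le y$, then $u\le F(y)$ and $G(x-)\le v$. If $x>y$, then $u>F(y)$ and $G(x-)\ge v$. Hence $x\le y$ if and only if $\tilde x(u)\le\tilde y(v)$.

The maps $\tilde x$ and $\tilde y$ are increasing and do not contract distances. So the laws $\tilde\alpha$ of $\tilde x(U)$ and $\tilde\beta$ of $\tilde y(V)$ have densities on $[0,2]$ bounded by $1$, and $\I(\tilde\alpha,\tilde\beta)=\I(\alpha,\beta)$. At the point $\tilde y(v)$ their distribution functions equal $F(G^{-1}(v))$ and $v$, so that $\J(\tilde\alpha,\tilde\beta)=\J(\alpha,\beta)$. It remains to apply \eqref{eq:BDDF} to $(\tilde\alpha,\tilde\beta)$.
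\end{proof}

By data processing, it follows that for $\mu\preceq\nu$ on $\R^k$ and every increasing $h$,
\begin{equation}\label{eq:lower}
\I(\mu,\nu)\ge\J(h_*\mu,h_*\nu)-1 .
\end{equation}

\subsection{Quantile coordinates}\label{sec:quantile}
Let $\mu^1,\dots,\mu^k$ be the one-dimensional marginals of a law $\mu$ on $\R^k$. We set $\bar\mu=\mu^1\otimes\dots\otimes\mu^k$, $T(\mu)=\KL(\mu|\bar\mu)$ and $\tau(t)=t+\log(1+t)$. Recall that $T(\mu)\le\KL(\mu|\rho)$ for every product probability measure $\rho$.

Let $q:(0,1)^k\to\R^k$ apply the quantile function of $\mu^j$ to the $j$-th coordinate. It preserves $\le$ and maps the Lebesgue measure $\lambda$ to $\bar\mu$. If $\mu$ has density $c$ with respect to $\bar\mu$ and $U$ has density $c\circ q$, then $q(U)\sim\mu$ and $\KL(\mathrm{Law}(U)|\lambda)=T(\mu)$. We denote by $\cq$ the countable set $q(\mathbb Q^k\cap(0,1)^k)$.

\begin{lem}\label{lem:interior}
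Assume that $\mu\ll\bar\mu$ and let $B$ be order-convex. For $\mu$-a.e.\ $x\in B$ there exist $z,z'\in\cq\cap B$ with $z\le x\le z'$.
\end{lem}

\begin{proof}
The set $q^{-1}(B)$ is order-convex, so it meets each line parallel to $\be$ in an interval. By Fubini's theorem, a.e.\ $u\in q^{-1}(B)$ is not an endpoint of its interval. Then $[u-r\be,u+r\be]\subset q^{-1}(B)$ for some $r>0$, and this cube contains rational points below and above $u$.
\end{proof}

\section{Comparison with the increasing images}\label{sec:images}

In this section $\mu\preceq\nu$, $T(\mu)<+\infty$, and $X$ has law $\mu$. We set
\[
\Lambda=(k-1)\,\tau(T(\mu))+k(3+\log k).
\]
The first proposition is the geometric step. Its proof is in Section \ref{sec:lift}.

\begin{prop}\label{prop:lift}
Let $(B_n)$ be countably many disjoint order-convex sets whose union has full $\mu$-measure. Let $N$ be the index such that $X\in B_N$, and assume that $H_0(N)<+\infty$. Then, on an extension of the probability space, there exists $X'\in B_N$ such that $X\le X'$ and
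\[
I(X;X')\le kH_0(N)+\Lambda .
\]
\end{prop}

We combine it with a separation argument.

\begin{lem}\label{lem:sep}
For every real $M<\I(\mu,\nu)$ there is a bounded increasing function $h$ such that
\[
\int h\,d\nu-\int h\,d\mu\le1\qquad\text{and}\qquad kH_0(\lceil h(X)\rceil)+\Lambda>M .
\]
\end{lem}

\begin{proof}
If $M<1$, take $h=0$. Assume $M\ge1$, and let $\mathcal K$ be the set of laws of the vectors $X'$ such that $X\preceq X'$ and $I(X;X')\le M$. It is non-empty: take $X'=\zeta\be$, with $\zeta\ge\max_jX^j$ given by (E3). It is convex. It is weakly closed, by tightness of the couplings, closedness of $\Gamma$ and lower semicontinuity of $I$. Since $\nu\notin\mathcal K$, the Hahn--Banach theorem provides a bounded continuous $f$ with
\[
\int f\,d\nu<\kappa:=\inf_{\nu'\in\mathcal K}\int f\,d\nu' .
\]
Let $h(x)=\inf\{f(y);\ x\preceq y\}$. This function is Borel, because $\{h<t\}$ is the projection of a $\sigma$-compact set. It is bounded and increasing, and $h\le f$. Thus $\int h\,d\mu\le\int h\,d\nu<\kappa$. Multiplying $f$ by a positive constant, we may assume that $\kappa=\int h\,d\mu+1$. This gives the first inequality.

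Let $X\preceq X'$ with $I(X;X')\le M$, and let $\eps>0$. By the Jankov--von Neumann selection theorem, there is a measurable function $X''$ of $X'$ such that a.s.\ $X'\preceq X''$ and $f(X'')\le h(X')+\eps$. The law of $X''$ belongs to $\mathcal K$. Letting $\eps\to0$, we obtain $\E[h(X')-h(X)]\ge1$.

Now apply Proposition \ref{prop:lift} to the level sets of $\lceil h\rceil$. The resulting $X'$ satisfies $h(X')-h(X)<1$ a.s. Hence $I(X;X')>M$, which gives the second inequality.
\end{proof}

\begin{cor}\label{cor:upper}
We have $\I(\mu,\nu)\le k\,\J^*(\mu,\nu)+k+\Lambda$.
\end{cor}

\begin{proof}
Let $M$ and $h$ be as in Lemma \ref{lem:sep}. By (E4), every ordered coupling $(Z,Z')$ of $(h_*\mu,h_*\nu)$ satisfies $H_0(\lceil Z\rceil)\le I(Z;Z')+2$. Lemma \ref{lem:real} then gives $H_0(\lceil h(X)\rceil)\le\J(h_*\mu,h_*\nu)+1$. Let $M$ increase to $\I(\mu,\nu)$.
\end{proof}

When $\I(\mu,\nu)$ is infinite, the supremum defining $\J^*$ is therefore infinite. The next proposition, proved in Section \ref{sec:single}, shows that it is then attained.

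\begin{prop}\label{prop:single}
If $\I(\mu,\nu)=+\infty$, there is an increasing function $h$ with $\J(h_*\mu,h_*\nu)=+\infty$.
\end{prop}

\section{Support and product form for two marginals}\label{sec:form}

Let $\mu\preceq\nu$ and $m=\mu\otimes\nu$. A lower set $D$ is \emph{tight} if $\mu(D)=\nu(D)$. Among all sequences $(D_n)$ of tight lower sets, choose one which maximizes $m(\bigcup_nD_n\times D_n^c)$, and set
\[
L(\mu,\nu)=\Gamma\setminus\bigcup_n(D_n\times D_n^c).
\]
Up to an $m$-null set this does not depend on the choice, and it is disjoint from $D\times D^c$ for each tight $D$. Every $\pi\in\Pi(\mu,\nu)$ is carried by $L(\mu,\nu)$, since $\pi(D\times D^c)=\mu(D)-\nu(D)$ for a lower set $D$. For $d$ marginals we put
\[
L^{\bmu}=\{(x_1,\dots,x_d);\ (x_{i-1},x_i)\in L(\mu_{i-1},\mu_i)\text{ for }2\le i\le d\}.
\]
For continuous laws on $\R$, this agrees almost everywhere with the set $L^{\mathbf F}$ of \cite{BDDF}.

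Factorization of an entropy minimizer on its own support is a classical subject, see Csisz\'ar \cite{Csiszar}, Borwein and Lewis \cite{BL} and Nutz \cite{Nutz}. The main point of the next proposition is that this support is the whole of $L(\mu,\nu)$. The proof is in Section \ref{sec:proofform}.

\begin{prop}\label{prop:form}
Assume that $\mu\ll\bar\mu$ and $\I(\mu,\nu)<+\infty$. The minimizer has density $a(x)b(y)\ind_{L(\mu,\nu)}(x,y)$ with respect to $m$, for some Borel functions $a,b$ with values in $(0,+\infty)$. No other coupling of $\mu$ and $\nu$ has a density of this form, even if the factors may take values in $[0,+\infty]$.
\end{prop}

\section{Maximum entropy distribution of ordered vectors with given marginals}\label{sec:main}

\begin{theo}\label{theo:main}
Let $\bmu$ be stochastically ordered for an admissible order on $\R^k$. Assume that $T_i=\min(T(\mu_{i-1}),T(\mu_i))<+\infty$ for $2\le i\le d$.
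\begin{itemize}
\item[(a)] If $\J(h_*\bmu)=+\infty$ for some increasing $h$, then $\I(\bmu)=+\infty$.
\item[(b)] If $\J(h_*\bmu)<+\infty$ for every increasing $h$, then $\I(\bmu)<+\infty$ and
\begin{equation}\label{eq:main}
\J^*(\bmu)-(d-1)\le\I(\bmu)\le k\,\J^*(\bmu)+(k-1)\sum_{i=2}^d\tau(T_i)+(d-1)k(4+\log k).
\end{equation}
The minimizer is unique. It is the only element of $\Pi(\bmu)$ with a density of the form $\ind_{L^{\bmu}}(x)\prod_{i=1}^da_i(x_i)$ with respect to $\otimes_i\mu_i$, with $a_i\ge 0$ Borel. Its factors $a_i$ can be taken positive.
\end{itemize}
\end{theo}

\begin{proof}
Case (a) and the lower bound follow from \eqref{eq:lower} and Lemma \ref{lem:chain}.

Consider a consecutive pair $(\mu,\nu)=(\mu_{i-1},\mu_i)$. The map $(x,y)\mapsto(-y,-x)$ turns $\preceq$ into another admissible order and exchanges the roles of the two marginals. Under this map, an increasing function $h$ corresponds to $-h(-\,\cdot)$ and a tight lower set $D$ to $-D^c$. The value $\I$ is unchanged, and so is $\J(h_*\mu,h_*\nu)$ by Lemma \ref{lem:real}. In studying this pair we may therefore assume that $T_i=T(\mu)$. Proposition \ref{prop:single} gives $\I(\mu,\nu)<+\infty$, and Corollary \ref{cor:upper} and Proposition \ref{prop:form} apply.

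Lemma \ref{lem:chain} now yields \eqref{eq:main}, the uniqueness of the minimizer and its product form. Conversely, a coupling with a product density on $L^{\bmu}$ is a Markov chain. Integrating out the other variables shows that its $i$-th pair has a density of the form $a(x)b(y)\ind_{L(\mu_{i-1},\mu_i)}(x,y)$. By Proposition \ref{prop:form} and Lemma \ref{lem:chain}, this coupling is the minimizer.
\end{proof}

\begin{cor}\label{cor:cone}
Let $K\subset\R^k$ be a closed convex cone, and let $x\preceq y$ mean $y-x\in K$. Let $\bmu$ be stochastically ordered, with $H(\mu_i)$ finite and $\int\log(1+|x|)\,d\mu_i<+\infty$ for all $i$. There is an ordered coupling with finite differential entropy if and only if $\J(h_*\bmu)<+\infty$ for every increasing $h:\R^k\to\R$.
\end{cor}

\begin{proof}
Suppose that $K$ spans $\R^k$. It then contains a basis, in which $\preceq$ is admissible. The assumptions do not depend on the basis. They imply that $\mu_i$ has finite relative entropy with respect to a product of Cauchy laws. So $T(\mu_i)<+\infty$ and Theorem \ref{theo:main} applies.

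Otherwise some linear form $h\ne0$ vanishes on $K$. It is increasing, and $h(X_1)=h(X_2)$ under every ordered coupling. So all ordered couplings are singular. Moreover $h_*\mu_1=h_*\mu_2$ has no atom, and thus $\J(h_*\bmu)=+\infty$.
\end{proof}

The next proposition is proved in Section \ref{sec:sharp}.

\begin{prop}\label{prop:sharp}
Let $k\ge2$ and consider the coordinatewise order.
\begin{itemize}
\item[(a)] Suppose that $c_1,\dots,c_4\ge0$ satisfy
\[
\I(\mu,\nu)\le c_1\J^*(\mu,\nu)+c_2T+c_3\log(1+T)+c_4
\]
for all $\mu\preceq\nu$ with $T=\min(T(\mu),T(\nu))<+\infty$. Then $c_1\ge k$ and $c_2\ge k-1$. If $c_2=k-1$, then $c_3\ge k-1$.
\item[(b)] There exist $\mu\preceq\nu$, each uniform on a set of finite volume, such that $\J^*(\mu,\nu)<+\infty$, $\I(\mu,\nu)=+\infty$, and $\int\log^r(1+|x|)\,d(\mu+\nu)<+\infty$ for all $r\in(0,1)$.
\end{itemize}
\end{prop}

A criterion for arbitrary marginals must therefore take another form. For the coordinatewise order, define
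\[
\W(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int\sum_{j=1}^k\big|\log\mu^j([x^j,y^j])\big|\,\pi(dx,dy).
\]
This is an optimal transport problem without any entropy term. For $k=1$ and continuous marginals, the cost is a convex function of $F(y)-F(x)$, where $F$ is the distribution function of $\mu$. The comonotone coupling is then optimal, and $\W=\J$.

\begin{theo}\label{theo:W}
For the coordinatewise order and arbitrary laws $\mu\preceq\nu$ on $\R^k$, the values $\I=\I(\mu,\nu)$ and $\W=\W(\mu,\nu)$ satisfy
\[
\I\le\W\le k\,\tau\Big(\min\Big(\I,\frac{\I+T(\mu)}k\Big)\Big)+2k .
\]
In particular, for any stochastically ordered $\bmu$, the value $\I(\bmu)$ is finite if and only if $\sum_{i=2}^d\W(\mu_{i-1},\mu_i)$ is finite.
\end{theo}

\begin{proof}
The first inequality is a variant of the block approximation of \cite{CDPS}. Let $(X,Y)$ be an ordered coupling with finite cost $\E|\log\bar\mu([X,Y])|$. Given $(X,Y)$, draw $Z$ from $\bar\mu$ conditioned on $[X,Y]$. By (E2), $I((X,Y);Z)$ is at most this cost. Draw $\tilde Y$ from the conditional law of $Y$ given $Z$, conditionally independently of $X$. Then $\tilde Y\sim\nu$, $X\le Z\le\tilde Y$ and $I(X;\tilde Y)\le I(X;Z)$. Hence $\I\le\W$.

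Now assume $\I<+\infty$ and let $(X,Y)$ be the minimizer. Put $s_j=I(X^j;Y)$ and $w_j=\E|\log\mu^j([X^j,Y^j])|$. For fixed $y\in\R$ and $t\ge0$, the set $\{x\le y;\ \mu^j([x,y])\le t\}$ has $\mu^j$-measure at most $t$. Therefore
\[
\int_{x\le y}\theta\,\mu^j([x,y])^{\theta-1}\,\mu^j(dx)\le1\qquad\text{for }0<\theta\le1 .
\]
By (E1), $(1-\theta)w_j\le s_j+\log(1/\theta)$. The choice $\theta=1/2$ gives $w_j\le2(1+s_j)$. The choice $\theta=1/(1+s_j)$ then gives $w_j\le\tau(s_j)+2$. Finally $s_j\le\I$ and, since $\bar\mu$ is a product measure,
\[
\sum_js_j\le\E\,\KL(\mathrm{Law}(X|Y)\,|\,\bar\mu)=\I+T(\mu).
\]
The result follows because $\tau$ is concave and increasing.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:lift}}\label{sec:lift}
Write $X=q(U)$ as in Section \ref{sec:quantile}, and set $T=T(\mu)$, $p_n=\mu(B_n)$ and $C_n=q^{-1}(B_n)$. The sets $C_n$ are order-convex. It is enough to construct $U'\in C_N$ with $U\le U'$ and $I(U;U')\le kH_0(N)+\Lambda$, and to take $X'=q(U')$.

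Let $P(u)=(u^j-u^k)_{j<k}$. The fibers of $P$ are the lines parallel to $\be$, and the map $u\mapsto(P(u),u^k)$ preserves volume. A fiber which meets the cube enters it through one of the $k$ faces $\{u^j=0\}$, and the image of each face has volume $1$. So $\Omega=P((0,1)^k)$ has volume at most $k$. (For $k=1$ it is a point, of mass $1$.)

\smallskip\noindent\emph{Distance to the top of the cell.}
For $u\in C_n$ set
\[
\ell(u)=\int_\R\ind_{C_n}(u+r\be)\,dr,\qquad R(u)=\int_0^\infty\ind_{C_n}(u+r\be)\,dr,\qquad W(u)=\frac{R(u)}{\ell(u)} .
\]
Thus $\ell(u)$ is the length of the interval cut by $C_n$ on the fiber through $u$, and $u+R(u)\be$ is its upper endpoint. We have $0<R\le\ell\le1$ almost everywhere on $\bigcup_nC_n$. Along each interval, $W$ decreases linearly from $1$ to $0$.

It follows that $\frac12W^{-1/2}$ has integral at most $1$ over $\bigcup_nC_n$. By (E1),
\[
w:=\E\log\frac1{W(U)}\le2(1+T).
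\]
For $0<\theta\le1$, define $f=0$ outside $\bigcup_nC_n$ and
\[
f=\frac{p_n\,\theta\,W^{\theta-1}}{k\,\ell}=\frac{p_n\,\theta\,W^\theta}{k\,R}\qquad\text{on }C_n .
\]
The integral of $\theta W^{\theta-1}/\ell$ along each non-trivial interval is $1$. Hence $\int_{C_n}f\,d\lambda\le p_n|\Omega|/k\le p_n$, and (E1) gives
\[
\E\log\frac1{R(U)}\le T+H_0(N)+\log k+\log\frac1\theta+\theta w .
\]
With $\theta=1/(1+T)$ we obtain
\begin{equation}\label{eq:R}
\E\log\frac1{R(U)}\le H_0(N)+\tau(T)+\log k+2 .
\end{equation}

\smallskip\noindent\emph{Construction of $U'$.}
Write $R=R(U)$. Given $U$, draw $\xi$ uniformly on $[0,R/2]^{k-1}$, and set $\tilde U=U+(\xi,0)$ and $V=P(\tilde U)=P(U)+\xi$. For $0\le s<R/2$ we have
\[
U\le\tilde U+s\be\le U+(R/2+s)\be\in C_N .
\]
By order-convexity, $\tilde U\in C_N$ and $R(\tilde U)\ge R/2$. In particular $V\in\Omega$. Applying (E2) with the uniform law on $\Omega$, we get
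\[
I(U;V)\le\log k+(k-1)\,\E\log(2/R).
\]
Let $\zeta\ge2/R$ be given by (E3), and set
\[
U'=\tilde U+\big(R(\tilde U)-1/\zeta\big)\be .
\]
Then $U'\in C_N$ and $U\le\tilde U\le U'$. The point $\tilde U+R(\tilde U)\be$ is the upper endpoint of $C_N\cap P^{-1}(V)$, so $U'$ is a measurable function of $(N,V,\zeta)$. Using \eqref{eq:R}, we conclude that
\begin{align*}
I(U;U')&\le I(U;V)+H_0(N)+1\\
&\le kH_0(N)+(k-1)\tau(T)+k\log k+(k-1)(2+\log2)+1\\
&\le kH_0(N)+\Lambda .
\end{align*}

\subsection{Proof of Proposition \ref{prop:single}}\label{sec:single}
Fix an ordered coupling $(X,Y)$ of $(\mu,\nu)$. For $n\ge1$, Lemma \ref{lem:sep} gives a bounded increasing $h$ with $\E[h(Y)-h(X)]\le1$ and $H_0(\lceil h(X)\rceil)\ge2n$. Put $h_n=2^{-n}h$. Given $\lceil h_n\rceil$, the function $\lceil h\rceil$ takes at most $2^n$ values. Hence
\begin{equation}\label{eq:hn}
H_0(\lceil h_n(X)\rceil)\ge n\quad\text{for all }n,\qquad\text{and}\qquad\E\sum_{n\ge1}\big(h_n(Y)-h_n(X)\big)\le1 .
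\end{equation}
The series $\sum_nh_n$ need not converge, even after centering. We first cut the space into pieces on which it does.

\smallskip\noindent\emph{The pieces.}
Write $x\lesssim y$ if $\sum_n(h_n(x)-h_n(y))^+<+\infty$. This relation is reflexive and transitive, and it is implied by $x\preceq y$. By \eqref{eq:hn}, a.s.\ $X\lesssim Y\lesssim X$. Enumerate $\cq$ as $(z_l)_{l\geq1}$, and set
\[
D_l=\{x;\ x\lesssim z_l\},\qquad g=\sum_l3^{-l}\ind_{D_l^c}.
\]
The function $g$ is increasing, its value determines every $\ind_{D_l}$, and a.s.\ $g(X)=g(Y)$. The only ordered coupling of two equal laws on $\R$ is the diagonal one. So $\I(g_*\mu,g_*\nu)=H_0(g(X))$. If this is infinite, $h=g$ is suitable by Lemma \ref{lem:real}.

We may thus assume that $g(X)$ is discrete. Let $\mathcal G$ be the set of its atoms, and let $E_\gamma=\{g=\gamma\}$ for $\gamma\in\mathcal G$. This set is order-convex. By Lemma \ref{lem:interior} it contains a point $o_\gamma$ of $\cq$. If $z_l\in E_\gamma$, then $E_\gamma\subset D_l$, because $z_l\in D_l$. For $\mu$-a.e.\ $x\in E_\gamma$, Lemma \ref{lem:interior} gives $z\in\cq\cap E_\gamma$ with $z\le x$, and then $o_\gamma\lesssim z\lesssim x\lesssim o_\gamma$. So $\sum_n(h_n(x)-h_n(o_\gamma))$ converges absolutely for $\mu$-a.e.\ $x\in E_\gamma$.

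Define $s=0$ outside $\bigcup_\gamma E_\gamma$, and
\[
s(x)=\limsup_{r\to\infty}\sum_{n\le r}\big(h_n(x)-h_n(o_\gamma)\big)\in[-\infty,+\infty]\qquad\text{for }x\in E_\gamma .
\]
The function $s$ is increasing on each $E_\gamma$. If $x\preceq y$ both lie in $E_\gamma$ and the series converges at $x$, then
\begin{equation}\label{eq:s}
s(y)-s(x)=\sum_n\big(h_n(y)-h_n(x)\big).
\end{equation}
In particular $s(X)\le s(Y)$ are a.s.\ finite, and $\E[s(Y)-s(X)]\le1$.

\smallskip\noindent\emph{The variable $N=(g(X),\lceil s(X)\rceil)$ has infinite entropy.}
Suppose not, and apply Proposition \ref{prop:lift} to the order-convex sets $E_\gamma\cap\{l-1<s\le l\}$, for $\gamma\in\mathcal G$ and $l\in\mathbb Z$. We get $X'\ge X$ in the same set as $X$, with $I(X;X')<+\infty$. By \eqref{eq:s}, $0\le h_n(X')-h_n(X)<1$ for every $n$. Given $X'$, the variable $\lceil h_n(X)\rceil$ thus takes at most two values. Hence $H_0(\lceil h_n(X)\rceil)\le I(X;X')+\log2$ for all $n$, which contradicts \eqref{eq:hn}.

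\smallskip\noindent\emph{The function $h$.}
Fix a strictly increasing map $\chi:[-\infty,+\infty]\to(0,1)$, and set
\[
h(x)=\mu(g<g(x))+\mu(g=g(x))\,\chi(s(x)).
\]
This function is increasing. On $\bigcup_\gamma E_\gamma$ it equals $\iota(g,s)$, where $\iota:\mathcal G\times[-\infty,+\infty]\to[0,1]$ is strictly increasing for the lexicographic order.

Let $(Z,Z')$ be any ordered coupling of $(h_*\mu,h_*\nu)$, and write $Z=\iota(G,S)$ and $Z'=\iota(G',S')$. Then $(G,S)$ has the law of $(g(X),s(X))$, and $(G',S')$ has the law of $(g(Y),s(Y))$. Since $G\le G'$ have the same law, they are a.s.\ equal, and so $S\le S'$. By (E4), $\E[S'-S]\le1$ and $H_0((G,\lceil S\rceil)\,|\,Z')\le2$. Therefore $I(Z;Z')\ge H_0(N)-2=+\infty$. Lemma \ref{lem:real} gives $\J(h_*\mu,h_*\nu)=+\infty$.

\subsection{Proof of Proposition \ref{prop:form}}\label{sec:proofform}
Let $\pi=p\,m$ be the minimizer and $L=L(\mu,\nu)$. We write $(f\oplus g)(x,y)=f(x)+g(y)$.

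\smallskip\noindent\emph{Rectangles.}
For $z\in\cq$ let $\Gamma_z=\{x;\ x\preceq z\}\times\{y;\ z\preceq y\}\subset\Gamma$. Lemma \ref{lem:interior}, applied to $\{x;\ x\preceq y\}$ for each $y$, shows that these rectangles cover $\Gamma$ up to an $m$-null set. The restriction of $\pi$ to $\Gamma_z$ is a product measure. Otherwise, replacing it by the product measure with the same marginals would strictly decrease $\KL(\pi|m)$.

Let $\mathcal Z=\{z\in\cq;\ \pi(\Gamma_z)>0\}$. For $z\in\mathcal Z$, the set $\Gamma_z\cap\{p>0\}$ is thus a.e.\ equal to a non-null rectangle $A_z\times B_z\subset\Gamma_z$. Up to null sets, $\{p>0\}$ is the union of these rectangles. In particular $\bigcup_zA_z$ carries $\mu$ and $\bigcup_zB_z$ carries $\nu$.

\smallskip\noindent\emph{Factorization on $\{p>0\}$.}
We start as in \cite{Csiszar}. Let $\varphi$ be bounded, with $\int\varphi\,(f\oplus g)\,d\pi=0$ for all bounded $f,g$. Then $(1+t\varphi)\pi\in\Pi(\mu,\nu)$ for small $|t|$, and minimality gives $\int\varphi\log p\,d\pi=0$. By the Hahn--Banach theorem, $\log p$ is a limit in $L^1(\pi)$ of sums $f_n\oplus g_n$. Along a subsequence, the convergence holds $m$-a.e.\ on every $A_z\times B_z$.

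By Fubini's theorem there is $y_z\in B_z$ such that $f_n+g_n(y_z)$ has a finite limit a.e.\ on $A_z$. Then $g_n-g_n(y_z)$ has a finite limit a.e.\ on $B_z$. Call $z$ and $z'$ equivalent if $g_n(y_z)-g_n(y_{z'})$ has a finite limit. This is the case whenever $\mu(A_z\cap A_{z'})>0$ or $\nu(B_z\cap B_{z'})>0$. Choose one representative in each class, and let $\hat z$ be that of $z$. The formulas
\[
a=\exp\lim_n\big(f_n+g_n(y_{\hat z})\big)\ \text{ on }A_z,\qquad b=\exp\lim_n\big(g_n-g_n(y_{\hat z})\big)\ \text{ on }B_z
\]
are a.e.\ consistent. They define positive finite functions such that $p(x,y)=a(x)b(y)$ a.e.\ on $\{p>0\}$.

\smallskip\noindent\emph{Support.}
We know that $p=0$ a.e.\ outside $L$. For the converse we adapt the Dulmage--Mendelsohn decomposition of a bipartite graph \cite{DM}. Draw an arrow $z\to z'$ between points of $\mathcal Z$ if $m(\Gamma\cap(A_z\times B_{z'}))>0$. It suffices to show, for each arrow $z\to z'$, that $p>0$ a.e.\ on $L\cap(A_z\times B_{z'})$.

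Suppose first that the arrow lies on a directed cycle $z_1=z$, $z_2=z',\dots,z_{n+1}=z_1$, and that $p$ vanishes on a non-null subset of $\Gamma\cap(A_z\times B_{z'})$. Choose $\eta>0$ and non-null sets $S_i\subset\Gamma\cap(A_{z_i}\times B_{z_{i+1}})$ on which $a(x)\ge\eta$ and $b(y)\ge\eta$, with $p=0$ on $S_1$. Let $\alpha_i$ and $\beta_{i+1}$ be the marginals of $m(\cdot|S_i)$, and put $\beta_1=\beta_{n+1}$. The measures $\alpha_i\otimes\beta_i$ have bounded densities and are carried by $\{p\ge\eta^2\}$. Hence, for small $t>0$,
\[
\pi_t=\pi+t\sum_{i=1}^n\big(m(\cdot|S_i)-\alpha_i\otimes\beta_i\big)\in\Pi(\mu,\nu).
\]
The set $S_1$ contributes at most $t\log t+O(t)$ to $\KL(\pi_t|m)-\KL(\pi|m)$. Its complement contributes at most $O(t)$, since the perturbation has a bounded density which is negative only where $p\ge\eta^2$. This contradicts minimality.

Suppose now that the arrow lies on no cycle. Let $\mathcal P$ be the set of points of $\mathcal Z$ from which $z$ can be reached. Then $z\in\mathcal P$ and $z'\notin\mathcal P$. Put $A=\bigcup_{u\in\mathcal P}A_u$ and $B=\bigcup_{u\in\mathcal P}B_u$. For $u\in\mathcal P$ and $v\notin\mathcal P$ there is no arrow $v\to u$. This forces $\mu(A_u\cap A_v)=\nu(B_u\cap B_v)=0$. Consequently $\ind_A(x)=\ind_B(y)$ $\pi$-a.e., and
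\[
\mu(A)=\nu(B),\qquad m(\Gamma\cap(A^c\times B))=0 .
\]
Consider the lower set $D=\{y;\ \mu(\{x;\ x\preceq y\}\setminus A)=0\}$. The second identity gives $\nu(B\setminus D)=0$. By Lemma \ref{lem:interior}, $\mu$-a.e.\ point of $D$ lies below a point of the countable set $\cq\cap D$, and so $\mu(D\setminus A)=0$. We obtain
\[
\mu(D)\le\mu(A)=\nu(B)\le\nu(D)\le\mu(D).
\]
Thus $D$ is tight, $D=A$ $\mu$-a.e.\ and $D=B$ $\nu$-a.e. Up to a null set we have $A_z\times B_{z'}\subset D\times D^c$, so that $m(L\cap(A_z\times B_{z'}))=0$.

\smallskip\noindent\emph{Uniqueness.}
Let $p'(x,y)=a'(x)b'(y)\ind_L(x,y)$ be the density of a coupling. The marginal constraints force $a',b'>0$ a.e. They also force $a',b'<+\infty$ a.e., because almost all sections of $L$ are non-null. So $p'=p\exp(f\oplus g)$ for real functions $f,g$. We use a standard truncation, see \cite{Nutz}. Let $f_r$ and $g_r$ be $f$ and $g$ truncated at $\pm r$. Truncation is odd and monotone, so $(f_r\oplus g_r)(p'-p)\ge0$. The $m$-integral of this function is zero, since $p$ and $p'$ have the same marginals. It therefore vanishes a.e., and letting $r\to\infty$ gives $p'=p$.

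\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
We use two observations. Let $\rho\preceq\nu$, $\sigma\preceq\nu$ and $\mu=(1-\eps)\rho+\eps\sigma$ with $0<\eps<1$. For each increasing $h$, the quantity $F(G^{-1}(v))-v$ in \eqref{eq:J} for the images of $(\mu,\nu)$ is at least $\eps$ times the same quantity for the images of $(\sigma,\nu)$. With \eqref{eq:lower} this gives
\begin{equation}\label{eq:mix}
\J^*(\mu,\nu)\le\log(1/\eps)+1+\I(\sigma,\nu).
\end{equation}
On the other hand, in an ordered coupling the conditional law of $Y$ given $X=x$ is carried by $\{y;\ y\ge x\}$. Hence
\begin{equation}\label{eq:cone}
\I(\mu,\nu)\ge(1-\eps)\int\big|\log\nu(\{y;\ y\ge x\})\big|\,\rho(dx).
\end{equation}

\smallskip\noindent\emph{Case (a).}
The Gaussian example of the introduction has $T=0$ and $\I=k(\J^*-1)$, with $\J^*$ arbitrarily large. So $c_1\ge k$.

Next, let $V$ be uniform on $[0,1]^{k-1}$ and let $\nu$ be the law of $Y=(V,-\sum_jV^j)$. Let $S$ be independent of $V$, with density $1/(ns)$ on $[\exp(-n),1]$. Let $\rho$ be the law of $Y-S\be$, and let $\sigma$ be uniform on $[-k-1,-k]^k$. We fix $\eps$, take $\mu$ as above and let $n\to\infty$.

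The support of $\sigma$ lies below that of $\nu$. So $\I(\sigma,\nu)=0$, and $\J^*(\mu,\nu)$ stays bounded by \eqref{eq:mix}. The linear map $(V,S)\mapsto Y-S\be$ has determinant $\pm k$, so $H(\rho)=\log k+\log n-n/2$. Comparing $\mu$ with the uniform law on $[-k-1,1]^k$ and using the convexity of $\KL$, we get
\[
T\le T(\mu)\le(1-\eps)(n/2-\log n)+O(1).
\]
If $y\ge Y-S\be$ and $\sum_jy^j=0$, the coordinates of $y-(Y-S\be)$ are non-negative with sum $kS$. The set of such $y$ therefore has $\nu$-measure at most $(kS)^{k-1}$. By \eqref{eq:cone},
\[
\I(\mu,\nu)\ge(1-\eps)(k-1)\,n/2-O(1).
\]
This forces $c_2\ge k-1$. If $c_2=k-1$, comparing the terms in $\log n$ gives $c_3\ge(1-\eps)(k-1)$, and $\eps$ is arbitrary.

\smallskip\noindent\emph{Case (b).}
Let $(p_n)_{n\ge2}$ be the probability vector proportional to $1/(n\log^2n)$. Set
\[
z_n=(3n,-3n,0,\dots,0),\qquad C_n^\pm=z_n\pm[0,p_n^{1/k}]^k .
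\]
Let $\rho$ and $\nu$ be the Lebesgue measure restricted to $\bigcup_nC_n^-$ and to $\bigcup_nC_n^+$ respectively. For $x\in C_n^-$ and $y\in C_{n'}^+$, we have $x\le y$ if and only if $n=n'$. In particular $\rho\preceq\nu$.

For $l\ge1$ let $P_l=\sum_{2^l\le n<2^{l+1}}p_n$, so that $P_l=O(l^{-2})$. Let $\sigma$ be the Lebesgue measure restricted to the union of the cubes $-3\cdot2^{l+1}\be-[0,P_l^{1/k}]^k$. The $l$-th cube lies below $C_n^+$ for $2^l\le n<2^{l+1}$. Coupling it independently with the union of these $C_n^+$ shows that $\sigma\preceq\nu$ and $\I(\sigma,\nu)\le\sum_lP_l\log(1/P_l)<+\infty$.

The law $\mu=(\rho+\sigma)/2$ is uniform on a set of volume $2$. By \eqref{eq:mix}, $\J^*(\mu,\nu)$ is finite. By \eqref{eq:cone}, $\I(\mu,\nu)\ge\frac12\sum_np_n\log(1/p_n)=+\infty$. The moment condition holds because $\sum_np_n\log^rn$ and $\sum_lP_l\,l^r$ converge for $r<1$.

\section{Overview of the notations}\label{sec:overview}

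\begin{itemize}
\item[-] $\le$, $\preceq$, $\Gamma$: the coordinatewise order, an admissible order and its graph.
\item[-] $\Pi(\bmu)$, $\I(\bmu)$: the ordered couplings of $\bmu$, and their least relative entropy with respect to $\otimes_i\mu_i$.
\item[-] $H$, $H_0$, $I$, $\KL$: differential entropy, discrete entropy, mutual information, relative entropy.
\item[-] $\J$, $\J^*$: the one-dimensional functional \eqref{eq:J}, and its supremum over increasing images, taken pair by pair.
\item[-] $\W$: the logarithmic transport cost of Theorem \ref{theo:W}.
\item[-] $\bar\mu$, $T(\mu)$, $\tau$: the product of the one-dimensional marginals of $\mu$, $\KL(\mu|\bar\mu)$, and $t\mapsto t+\log(1+t)$.
\item[-] $q$, $\cq$: the quantile map of $\mu$ and the image of the rational points.
\item[-] $L(\mu,\nu)$, $L^{\bmu}$: the sets on which the optimal densities are positive, see Section \ref{sec:form}.
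\end{itemize}

\begin{thebibliography}{99}

\bibitem{AMZ} S. Arnold, I. Molchanov and J. F. Ziegel. Bivariate distributions with ordered marginals. \emph{J. Multivariate Anal.} 177, 2020. arXiv:1902.04299.

\bibitem{Borell} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30:207--216, 1975.

\bibitem{BL} J. M. Borwein and A. S. Lewis. Decomposition of multivariate functions. \emph{Canad. J. Math.} 44:463--482, 1992.

\bibitem{BDDF} C. Butucea, J.-F. Delmas, A. Dutfoy and R. Fischer. Maximum entropy distribution of order statistics with given marginals. \emph{Bernoulli} 24:115--155, 2018. arXiv:1509.02019.

\bibitem{CDPS} G. Carlier, V. Duval, G. Peyr\'e and B. Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.} 49:1385--1418, 2017.

\bibitem{Csiszar} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3:146--158, 1975.

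\bibitem{DL} S. Di Marino and J. Louet. The entropic regularization of the Monge problem on the real line. \emph{SIAM J. Math. Anal.} 50:3451--3477, 2018.

\bibitem{DM} A. L. Dulmage and N. S. Mendelsohn. Coverings of bipartite graphs. \emph{Canad. J. Math.} 10:517--534, 1958.

\bibitem{KKO} T. Kamae, U. Krengel and G. L. O'Brien. Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.} 5:899--912, 1977.

\bibitem{Kellerer} H. G. Kellerer. Order conditioned independence of real random variables. \emph{Math. Ann.} 273:507--528, 1986.

\bibitem{Ley} A. Ley. Entropic selection for optimal transport on the line with distance cost. arXiv:2512.05282, 2025.

\bibitem{Lindvall} T. Lindvall. On Strassen's theorem on stochastic domination. \emph{Electron. Commun. Probab.} 4:51--59, 1999.

\bibitem{Nutz} M. Nutz. \emph{Introduction to entropic optimal transport}. Lecture notes, Columbia University, 2021.

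\bibitem{NZ} M. Nutz and C. Zhong. Entropic regularization of Monge's problem. arXiv:2604.21578, 2026.

\bibitem{Strassen} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36:423--439, 1965.

\end{thebibliography}

\end{document}
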